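\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\ot}{\otimes}
\newcommand{\rarrow}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\Dco}{\sD^{\mathsf{bco}}}
\newcommand{\Dctr}{\sD^{\mathsf{bctr}}}
\newcommand{\Dsico}{\sD^{\mathsf{bsico}}_{(R,I)}}
\newcommand{\Dsictr}{\sD^{\mathsf{bsictr}}_{(R,I)}}
\newcommand{\Dabs}{\sD^{\mathsf{abs}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Lot}{\ot^{\mathbb L}}
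\newcommand{\wD}{\widetilde D}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}

\begin{document}

\title{Semi-infinite MGM duality and finite flat dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,I)\to(S,J)$ be a morphism of commutative rings with weakly
proregular ideals, where $R$ is $I$-adically coherent and has a
dualizing complex of $I$-torsion modules. We show that the Becker
semicoderived category of $J$-torsion $S$-modules is equivalent to the
Becker semicontraderived category of $J$-contramodules whenever the
Koszul complex of $J$ has finite flat dimension over~$R$. This removes
the quotflatness and injective dimension hypotheses from a theorem of
Positselski, and weakens its flatness hypothesis. The new condition is
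also necessary for the existence of an equivalence compatible with the
co-contra correspondence over~$R$. Without it, the two categories may
fail to be equivalent at all. The Positselski semiderived categories
are treated as well.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\setcounter{subsection}{-1}

\subsection{}
Two classical equivalences connect torsion modules with contramodules.
The \emph{MGM duality} identifies their derived categories, for any
weakly proregular ideal~\cite{PSY,Pmgm}. The \emph{co-contra
correspondence}, or covariant Serre--Grothendieck duality, uses a
dualizing complex to identify a coderived category with a contraderived
one~\cite{IK,Pfp}. Both have recently been extended to Noetherian formal
schemes~\cite{Pform}.

In the affine case, Positselski~\cite{Ppt} combined the two into one
relative statement. The following \emph{standing assumptions} describe
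its setting, and are kept throughout this paper. The ideals $I\subset R$
and $J\subset S$ are finitely generated and weakly proregular, and
$f\colon R\to S$ is a homomorphism of commutative rings with
$f(I)\subset J$. The rings $R/I^n$ are coherent, and $D$ is a dualizing
complex of $I$-torsion $R$-modules. We write $\sA_R$, $\sA_S$ for the
categories of torsion modules and $\sB_R$, $\sB_S$ for the categories of
contramodules.

\subsection{}
The \emph{semico-semicontra correspondence} of~\cite[Theorem~16.1]{Ppt}
is a triangulated equivalence of the Becker semiderived categories
\begin{equation}\label{main-equiv}
 \Dsictr(\sB_S)\simeq\Dsico(\sA_S).
\end{equation}
It is proved there under three more hypotheses:
\begin{enumerate}
\item[(a)] $S$ is a flat $R$-module;
\item[(b)] the morphism of pairs is quotflat, or $S$ is Noetherian;
\item[(c)] the fp-injective objects of $\sA_R$ have finite injective
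dimensions.
\end{enumerate}

Let $K$ be the dual Koszul complex of a finite sequence generating~$J$.
We prove that \emph{\eqref{main-equiv} holds whenever $K$ has finite
flat dimension over~$R$} (Theorem~\ref{main}). So (b) and~(c) are not
needed, and (a) can be relaxed. For example, over a regular ring $R$ of
finite Krull dimension no condition on $f$ remains. The case $S=R$,
$J=I$ gives an equivalence $\Phi_R\colon\Dctr(\sB_R)\simeq\Dco(\sA_R)$
without~(c).

\subsection{}
The equivalence~\eqref{main-equiv} does not usually commute with the
restriction of scalars~\cite[Section~16]{Ppt}. We show that it does after
tensoring with~$K$; that is, the square
\begin{equation}\label{square}
\begin{gathered}
\xymatrix@C=4em{
 \Dsictr(\sB_S)\ar[r]^{\Phi}\ar[d]_{K\ot_S-}
 &\Dsico(\sA_S)\ar[d]^{K\ot_S-}\\
 \Dctr(\sB_R)\ar[r]^{\Phi_R}&\Dco(\sA_R)}
\end{gathered}
\end{equation}
is commutative. In this form the result is optimal: \emph{a triangulated
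equivalence $\Phi$ making \eqref{square} commutative exists if and only
if $K$ has finite flat dimension over~$R$} (Theorem~\ref{converse}).

One may still ask whether some equivalence~\eqref{main-equiv} exists for
every~$f$. The answer is negative already for the finite morphism
$\Z_p[x]/(x^2)\to\Z_p[y]/(y^2)$, \,$x\mapsto py$, with $I=J=0$
(Theorem~\ref{counterex}).

\subsection{}
For the Positselski semiderived categories, \cite[Theorem~16.4]{Ppt}
requires (a--c) and, in addition, finiteness of the projective dimensions
of contraflat contramodules. In Theorem~\ref{pos} we only need (c) and
the condition on~$K$. We do not know whether (c) can be dropped from this
version in ZFC. The obstacle is the open problem of comparing the Becker
and Positselski categories (see the introduction to~\cite{PS}). We do
remove (c) under additional set-theoretic assumptions.

\subsection{}
The proof in~\cite{Ppt} passes through a pair of corresponding classes of
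modules, and (b) and~(c) serve to construct that pair. We work with whole
complexes, and detect semiacyclicity by tensor product with and $\Hom$
from the duals of resolutions of finitely presented modules. These duals
are the compact generators of J\o rgensen and Neeman~\cite{Jor,N08}; see
also~\cite{Sto,PS}. The idea of reducing a covariant duality to a
contravariant one on finitely presented modules is due to Iyengar and
Krause~\cite{IK}. Base change of dualizing complexes along maps of finite
flat dimension is familiar from~\cite{AF,Chr}.

\section{Preliminaries on Torsion Modules and Contramodules}

Tensor products of complexes are totalized by direct sums, and $\Hom$
complexes by products. We put $Q^*=\Hom_S(Q,S)$, and similarly over~$R$.
The homotopy category of $\sA$ is $\sK(\sA)$, and $\sD(S)$, $\Dabs(S)$
are the derived and absolute derived categories of all $S$-modules.

Fix generators $s_1,\dotsc,s_m$ of $J$, and put
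$$
 K=\bigotimes\nolimits_i\bigl(S\overset{s_i}\rarrow S\bigr),\qquad
 K_\infty=\bigotimes\nolimits_i\bigl(S\rarrow S[s_i^{-1}]\bigr).
$$
Both complexes sit in degrees $0,\dotsc,m$, and $K^*\simeq K[m]$.

Until Section~\ref{pos-secn}, we use Becker's definitions. A complex in
$\sA_S$ is \emph{coacyclic} if all its morphisms to complexes of
injective objects are null-homotopic. \emph{Contraacyclic} complexes in
$\sB_S$ are defined dually. The Verdier quotients by these classes are
$\Dco(\sA_S)$ and $\Dctr(\sB_S)$. A complex in $\sA_S$ is
\emph{semicoacyclic} if it is coacyclic in $\sA_R$, and a complex in
$\sB_S$ is \emph{semicontraacyclic} if it is contraacyclic in~$\sB_R$.
The quotients by these classes are the two categories
in~\eqref{main-equiv}.

We use the following facts, which apply equally to $(R,I)$.
\begin{enumerate}
\item[(A)] Every complex in $\sA_S$ maps to a complex of injective
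objects with a coacyclic cone, and dually in~$\sB_S$. Co- and
contraacyclic complexes are acyclic. The totalization of a finite exact
complex of complexes is absolutely acyclic, hence co- and
contraacyclic \cite[Section~2]{Ppt}.
\item[(B)] The derived and absolute derived categories of $\sA_S$ and
$\sB_S$ embed fully faithfully into those of all modules. A bounded
complex with $J$-torsion cohomology is isomorphic in $\sD(S)$ to a finite
complex in $\sA_S$ \cite[Theorems~3.4--3.5]{Ppt}.
\item[(C)] One has $\Ext_S^{>0}(N,H)=0=\Tor^S_{>0}(N,F)$ for $N\in\sA_S$,
injective $H\in\sA_S$, and projective $F\in\sB_S$ \cite[Lemma~3.6]{Ppt}.
\item[(D)] The inclusion of $\sA_S$ into all modules has a right adjoint
$\Gamma_J$, which preserves injectives. The inclusion of $\sB_S$ has a
left adjoint $\Delta_J$, which preserves projectives. A projective
$F\in\sB_S$ is $J$-adically separated and complete, and $F/JF$ is
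projective over $S/J$ \cite[Section~1]{Ppt}.
\item[(E)] The morphism $K_\infty\ot_SV\to V$ is the coreflection of
$V\in\sD(S)$ onto the complexes with $J$-torsion cohomology. If $L$ is a
finite complex of finitely generated projective modules with $J$-torsion
cohomology, then $L\to\Delta_JL=\widehat S\ot_SL$ is a quasi-isomorphism,
where $\widehat S$ is the $J$-adic completion
\cite[Sections~1 and~5]{Pmgm}.
\end{enumerate}
The next fact uses the coherence of the rings $R/I^n$.
\begin{enumerate}
\item[(F)] The category $\sA_R$ is locally coherent, and its finitely
presented objects are the finitely presented $R$-modules that are
$I$-torsion. Call them \emph{coherent}. For coherent $M$, the functors
$\Ext^{>0}_{\sA_R}(M,-)$ vanish on the fp-injective objects, whose class
is closed under direct limits \cite[Section~9]{Ppt}. A complex of
injective objects $H$ is contractible if $\Hom_R(M,H)$ is acyclic for all
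coherent~$M$ \cite[Corollary~6.13]{Sto}.
\end{enumerate}

\begin{lem}\label{koszul}
Let $L$ be the dual Koszul complex of a finite sequence of elements
of~$J$, and let $X$ be a complex of $S$-modules.

\textup{(a)} If $X$ has $J$-torsion cohomology and $a\in\Z$, then
$H^{<a}(X)=0$ if and only if $H^{<a}(L\ot_SX)=0$.

\textup{(b)} If $X$ has $J$-contramodule cohomology, then $X$ is acyclic
if and only if $L\ot_SX$ is.
\end{lem}

\begin{proof}
By induction we may assume that the sequence consists of one element~$s$.
Then $H^i(L\ot_SX)$ is an extension of the kernel of $s$ on $H^i(X)$ by
the cokernel of $s$ on $H^{i-1}(X)$. Multiplication by $s$ is not
injective on a nonzero torsion module, and not surjective on a nonzero
contramodule.
\end{proof}

\begin{lem}\label{tot}
Let $C^{p,q}$ be a bicomplex with acyclic rows $C^{\bullet,q}$. If the
rows are uniformly bounded below, then its direct sum totalization is
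acyclic. If they are uniformly bounded above, then its product
totalization is acyclic.
\end{lem}

\begin{proof}
The canonical truncations in the direction of $p$ are finite exact
complexes of complexes, so their totalizations are acyclic. The complex
in question is their union in the first case, and the limit of their
surjective tower in the second one.
\end{proof}

\section{Tests for Coacyclicity and Contraacyclicity}

Given a bounded above complex $Q$ of finitely generated projective
$S$-modules, put
$$
 E_Q(X)=Q^*\ot_SX,\qquad T_Q(Y)=\Hom_S(Q^*,Y).
$$
Thus $E_Q(X)$ is the direct sum totalization of $\Hom_S(Q^{-p},X^q)$, and
$T_Q(Y)$ is the product totalization of $Q^p\ot_SY^q$. Both functors take
absolutely acyclic complexes of modules to acyclic ones. Let $\sP_S$ be
the class of those $Q$ whose cohomology is bounded and $J$-torsion. The
same notation is used over~$R$.

\begin{lem}\label{functors}
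\textup{(a)} The functor $E_Q$ takes coacyclic complexes in $\sA_S$ to
acyclic ones, and $T_Q$ takes contraacyclic complexes in $\sB_S$ to
acyclic ones. The object $\Delta_J(Q^*)$ corepresents $H^0T_Q$ on
$\Dctr(\sB_S)$.

\textup{(b)} Let $Q\to N$ be a quasi-isomorphism, with $N$ a finite
complex in~$\sA_S$. Then
$$
 \Hom_S(N,H)\rarrow E_Q(H)\quad\text{and}\quad T_Q(F)\rarrow N\ot_SF
$$
are quasi-isomorphisms for all complexes $H$ of injectives in $\sA_S$
and $F$ of projectives in~$\sB_S$. In particular, $N$ corepresents
$H^0E_Q$ on $\Dco(\sA_S)$.
\end{lem}

\begin{proof}
Part~(a): write $V^+=\Hom_\Z(V,\Q/\Z)$. Then
$E_Q(X)^+=\Hom_S(X,\Gamma_J(Q^{*+}))$ and
$T_Q(Y)=\Hom_S(\Delta_J(Q^*),Y)$. By~(D), these are $\Hom$ complexes into
a complex of injectives and from a complex of projectives.

Part~(b): for one-term complexes $H$ and $F$ this is~(C). In general,
apply Lemma~\ref{tot} to the cones.
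\end{proof}

\begin{lem}\label{pseudo}
An object of $\sD(R)$ is isomorphic to a complex from $\sP_R$ if and only
if its cohomology is bounded and coherent.
\end{lem}

\begin{proof}
Let $M$ be coherent. By (B) and~(F), the functors $\Ext_R^p(M,-)$
preserve direct limits of torsion modules. Let $K^R_\infty$ be the
analogue of $K_\infty$ for $(R,I)$. By~(E), for any $R$-module $V$ there
is a spectral sequence
$$
 \Ext^p_R(M,H^q(K^R_\infty\ot_RV))\Longrightarrow\Ext_R^{p+q}(M,V).
$$
Hence all the functors $\Ext^n_R(M,-)$ preserve arbitrary direct limits.
By Brown's criterion~\cite{Br}, $M$ has a resolution by finitely
generated projective modules. Taking cones proves ``if''. Conversely, the
top cohomology of $P\in\sP_R$ is coherent. By what we have proved, the
truncation of $P$ below that degree is again isomorphic to a complex from
$\sP_R$, and we conclude by induction.
\end{proof}

\begin{prop}\label{tests}
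\textup{(a)} A complex $X$ in $\sA_R$ is coacyclic if and only if
$E_P(X)$ is acyclic for all $P\in\sP_R$.

\textup{(b)} A complex $Y$ in $\sB_R$ is contraacyclic if and only if
$T_P(Y)$ is acyclic for all $P\in\sP_R$.
\end{prop}

\begin{proof}
The implications ``only if'' are Lemma~\ref{functors}(a). For the
converses, (A) allows us to assume that $X$ consists of injectives and
$Y$ of projectives. By Lemmas~\ref{functors}(b) and~\ref{pseudo}, the
complex $\Hom_R(M,X)$, respectively $M\ot_RY$, is acyclic for all
coherent~$M$. In part~(a), $X$ is contractible by~(F).

In part~(b), $Y/IY$ is a pure acyclic complex of projective
$R/I$-modules. Such complexes are contractible \cite[Theorem~8.6]{N08}.
Lift a contracting homotopy to a map $h\colon Y\to Y$ of degree~$-1$,
using projectivity. Then $dh+hd$ is congruent to the identity modulo~$I$.
It is invertible, as the terms of $Y$ are separated and complete. So $Y$
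is contractible.
\end{proof}

\begin{cor}\label{semitests}
A complex $X$ in $\sA_S$ is semicoacyclic if and only if
$E_{K\ot_RP}(X)$ is acyclic for all $P\in\sP_R$. A complex $Y$ in $\sB_S$
is semicontraacyclic if and only if $T_{K\ot_RP}(Y)$ is acyclic for all
$P\in\sP_R$.
\end{cor}

\begin{proof}
We have $E_{K\ot_RP}(X)=K^*\ot_SE_P(X)$ and
$T_{K\ot_RP}(Y)=K\ot_ST_P(Y)$. Here $E_P(X)$ is a complex in $\sA_S$ and
$T_P(Y)$ is a complex in~$\sB_S$. Apply Lemma~\ref{koszul} and
Proposition~\ref{tests}.
\end{proof}

\section{Perfect Pairings and Abstract Equivalences}

Let $U$ be a finite complex of $S$-modules and $Q,Q'\in\sP_S$. A morphism
of complexes $\beta\colon Q\ot_SQ'\to U$ is a \emph{perfect pairing} if
both the adjoint maps
$$
 Q\rarrow\Hom_S(Q',U)=Q'^*\ot_SU,\qquad Q'\rarrow Q^*\ot_SU
$$
are quasi-isomorphisms. This notion is symmetric in $Q$ and~$Q'$.

For any pairing $\beta$, the first adjoint map kills $Q^i$ for $i\ll0$,
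because its target is bounded below. So it induces a morphism
$$
 a_Y\colon T_Q(Y)\rarrow E_{Q'}(U\ot_SY),
$$
natural in the complex~$Y$. Composing $a_{\Hom_S(U,H)}$ with the
evaluation map, we get
$$
 b_H\colon T_Q(\Hom_S(U,H))\rarrow E_{Q'}(H).
$$

\begin{lem}\label{ab}
Assume that $U$ is a finite complex in $\sA_S$ and $\beta$ is perfect.
Then $a_F$ is a quasi-isomorphism for every complex $F$ of projectives in
$\sB_S$, and $b_H$ is a quasi-isomorphism for every complex $H$ of
injectives in~$\sA_S$.
\end{lem}

\begin{proof}
For large $n$, put $N=\tau_{\le n}(Q'^*\ot_SU)$ and
$N'=\tau_{\le n}(Q^*\ot_SU)$. These are finite complexes in $\sA_S$, and
the adjoint maps factorize into quasi-isomorphisms
$Q\to N\to Q'^*\ot_SU$ and $Q'\to N'\to Q^*\ot_SU$.

The morphism $a_F$ is the composition
$$
 T_Q(F)\rarrow N\ot_SF\rarrow Q'^*\ot_SU\ot_SF.
$$
The first arrow is a quasi-isomorphism by Lemma~\ref{functors}(b). So is
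the second one, by Lemma~\ref{tot}, since the functors $-\ot_SF^q$ are
exact on~$\sA_S$.

The morphism $b_H$ is the composition
$$
 T_Q(\Hom_S(U,H))=\Hom_S(Q^*\ot_SU,\,H)\rarrow\Hom_S(N',H)
 \rarrow E_{Q'}(H).
$$
Indeed, both maps ignore the components in $Q^i\ot_S\Hom_S(U,H)$ for
$i\ll0$, and both take $q\ot\psi$ to the map
$q'\mapsto\psi(\beta(q\ot q'))$, with the Koszul sign. The first arrow is
a quasi-isomorphism by Lemma~\ref{tot}, since the functors
$\Hom_S(-,H^q)$ are exact on~$\sA_S$. The second one is covered by
Lemma~\ref{functors}(b).
\end{proof}

\begin{thm}\label{abstract}
Let $U$ be a finite complex in $\sA_S$, and let $\sQ\subset\sP_S$ be a
class each of whose members has a perfect pairing into $U$ with a member
of\/~$\sQ$. Let $\sN'\subset\sK(\sA_S)$ and $\sN''\subset\sK(\sB_S)$
consist of the complexes made acyclic by all the functors $E_Q$,
respectively $T_Q$, with $Q\in\sQ$. Then the functors $U\ot_S-$, applied
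to complexes of projectives, and $\Hom_S(U,-)$, applied to complexes of
injectives, induce mutually inverse triangulated equivalences
$$
 \Phi\colon\sK(\sB_S)/\sN''\simeq\sK(\sA_S)/\sN':\!\Psi.
$$
Every perfect pairing of $Q,Q'\in\sQ$ induces an isomorphism
$H^0T_Q\simeq H^0E_{Q'}\circ\Phi$.
\end{thm}

\begin{proof}
By~(A), the two formulas define an adjoint pair of functors between
$\Dctr(\sB_S)$ and $\Dco(\sA_S)$. By Lemma~\ref{functors}(a), the
categories in the theorem are quotients of these two.

Let $F$ be a complex of projectives and $H$ a complex of injectives.
Consider a morphism $\phi\colon F\to\Hom_S(U,H)$ and its adjoint
$\phi'\colon U\ot_SF\to H$. The naturality of $a$ gives
$$
 E_{Q'}(\phi')\circ a_F=b_H\circ T_Q(\phi).
$$
By Lemma~\ref{ab} and the symmetry of perfect pairings, the cone of
$\phi$ belongs to $\sN''$ if and only if the cone of $\phi'$ belongs
to~$\sN'$.

Taking $H=0$ or $F=0$, we see that both functors descend to the
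quotients. Taking $\phi'$ with a coacyclic cone, we see that the
adjunction unit becomes invertible there. Taking $\phi$ with a
contraacyclic cone, we see the same for the counit. The last assertion
is provided by~$a_F$.
\end{proof}

\section{Relative Dualizing Complexes and the Correspondence}

By definition \cite[Sections~4 and~10]{Ppt}, the dualizing complex $D$ is
a finite complex in $\sA_R$ with the following properties:
\begin{enumerate}
\item[(i)] $D$ is quasi-isomorphic to a finite complex of fp-injective
objects of~$\sA_R$;
\item[(ii)] for every finite complex $L\in\sP_R$, the complex
$\Hom_R(L,D)$ is quasi-isomorphic to a bounded above complex of finitely
generated projective modules;
\item[(iii)] the homothety morphism $\widehat R\to\RHom_R(D,D)$ is an
isomorphism.
\end{enumerate}

\begin{lem}\label{duality}
Every $P\in\sP_R$ has a perfect pairing $P\ot_RP^\dagger\to D$ with some
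$P^\dagger\in\sP_R$.
\end{lem}

\begin{proof}
Let $\sC\subset\sD(R)$ be the subcategory described in
Lemma~\ref{pseudo}, and put $M^\vee=\RHom_R(M,D)$. We need to show that
$M^\vee\in\sC$ and $M\simeq M^{\vee\vee}$ via biduality, for all
$M\in\sC$. By (i), (B) and~(F), there is a constant $c$ such that if
$M\in\sC$ has cohomology in degrees $[u,v]$, then $M^\vee$ has cohomology
in degrees $[-v-c,\,-u+c]$.

For a finite complex $L\in\sP_R$, we have $L^\vee\in\sC$ by~(ii).
Moreover, $L\to L^{\vee\vee}=L\ot_R\widehat R$ is an isomorphism by (iii)
and~(E).

For any $M\in\sC$ and any $n$, there is a morphism $L\to M$ from such a
finite complex whose cone $C$ has cohomology in degrees $\le-n$. Indeed,
let $H^v(M)$ be the top cohomology. The complex $K^R_\infty$ is the
direct limit of the dual Koszul complexes of powers of the generators
of~$I$, and $M\simeq K^R_\infty\ot_RM$. So each element of $H^v(M)$ is in
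the image of a morphism from a Koszul complex with top term in
degree~$v$. Cover a finite set of generators of $H^v(M)$ in this way,
pass to the cone, and repeat.

Now $C^\vee$ has cohomology in degrees $\ge n-c$. So any given cohomology
module of $M^\vee$ agrees with that of $L^\vee$ for large~$n$. Hence
$M^\vee\in\sC$, and likewise $C^\vee\in\sC$. Then $C^{\vee\vee}$ has
cohomology in degrees $\le2c-n$. Comparing with $L$ again, we see that
$M\to M^{\vee\vee}$ is an isomorphism in any given degree.
\end{proof}

\begin{cor}\label{base}
The functors $D\ot_R-$ and $\Hom_R(D,-)$ induce an equivalence
$\Phi_R\colon\Dctr(\sB_R)\simeq\Dco(\sA_R)$, and
$H^0T_P\simeq H^0E_{P^\dagger}\circ\Phi_R$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{abstract} for $\sQ=\sP_R$ with
Proposition~\ref{tests} and Lemma~\ref{duality}.
\end{proof}

We say that $f$ has \emph{finite flat dimension along $J$} if $K$ is
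isomorphic in $\sD(R)$ to a finite complex of flat modules. Equivalently,
there is $n$ such that $\Tor^R_{>n}(K,V)=0$ for all $R$-modules~$V$.
Since $K\ot_SK_\infty\simeq K$, Lemma~\ref{koszul}(a) applied to
$K_\infty\Lot_RV$ shows that this holds if and only if $K_\infty$ has
finite flat dimension over~$R$. So the choice of generators is
irrelevant. The condition holds whenever $S$ has finite flat dimension
over~$R$.

Under this condition, $K_\infty\Lot_RD$ has bounded $J$-torsion
cohomology. By~(B), it is isomorphic to a finite complex $U$ in $\sA_S$,
the \emph{relative dualizing complex}. For flat $f$ this is the complex
used in~\cite{Ppt}. The following theorem is our main result.

\begin{thm}\label{main}
Under the standing assumptions, let $f$ have finite flat dimension
along~$J$. Then the derived functors of $U\ot_S-$ and $\Hom_S(U,-)$ are
mutually inverse triangulated equivalences
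$$
 \Phi\colon\Dsictr(\sB_S)\simeq\Dsico(\sA_S):\!\Psi,
$$
and the square~\eqref{square} commutes up to a natural isomorphism.
\end{thm}

\begin{proof}
\emph{The equivalence.} The class $\sQ=\{K\ot_RP\mid P\in\sP_R\}$ is
contained in $\sP_S$, because $K$ has finite flat dimension. By
Theorem~\ref{abstract} and Corollary~\ref{semitests}, it suffices to
construct a perfect pairing of $Q=K\ot_RP$ with
$Q'=K^*\ot_RP^\dagger\in\sQ$.

Choose a bounded above projective resolution $\wD\to D$ over~$R$, and put
$W=S\ot_R\wD$. Up to homotopy, the pairing of Lemma~\ref{duality} lifts
to $\beta_0\colon P\ot_RP^\dagger\to\wD$. By~(E), the natural morphism
$\pi\colon U\to W$ in $\sD(S)$ is inverted by $\RHom_S(V,-)$ for every
$V$ with $J$-torsion cohomology. In particular, $K\ot\pi$ is invertible.
Represent its inverse by a morphism of complexes
$\gamma\colon K\ot_R\wD\to K\ot_SU$. Define $\beta$ as the composition
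$$
 Q\ot_SQ'\overset{\beta_0}\rarrow K^*\ot_SK\ot_R\wD
 \overset\gamma\rarrow K^*\ot_SK\ot_SU\rarrow U.
$$
Then $\pi\beta$ is the pairing into $W$ given by $\beta_0$ and the
evaluation $K^*\ot_SK\to S$. As $\RHom_S(Q,\pi)$ and $\RHom_S(Q',\pi)$
are invertible, it remains to check that the two maps adjoint to
$\pi\beta$ are quasi-isomorphisms. The first of them is
$$
 V\ot_RP\rarrow\Hom_R(P^\dagger,\,V\ot_R\wD)
$$
for $V=K$. The second one has the same form, with $V=K^*$ and with $P$,
$P^\dagger$ interchanged. Both sides preserve quasi-isomorphisms in the
complex of $R$-modules~$V$, so we may replace $V$ by a finite complex of
flat modules. Then the target is quasi-isomorphic to
$\Hom_R(P^\dagger,V\ot_RD)=V\ot_R\Hom_R(P^\dagger,D)$, and
Lemma~\ref{duality} applies.

\emph{The square.} For large $n$, the map $\wD\to D$ factorizes through
the finite complex $D'=\tau_{\ge-n}\wD$, and $\gamma$ factorizes through
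$K\ot_RD'$. Let $F$ be a complex of projectives in~$\sB_S$. Choose a
complex of projectives $G$ in $\sB_R$ with a morphism $G\to K\ot_SF$
whose cone is contraacyclic; this is functorial up to homotopy. Consider
the natural morphisms
\begin{equation}\label{zigzag}
 D\ot_RG\longleftarrow D'\ot_RG\rarrow D'\ot_RK\ot_SF
 \overset\gamma\rarrow K\ot_SU\ot_SF.
\end{equation}
By~(C), each map $\wD\ot_RG^q\to D\ot_RG^q$ is a quasi-isomorphism. So is
$D'\ot_RG^q\to D\ot_RG^q$, as $D'\ot_RG^q=\tau_{\ge-n}(\wD\ot_RG^q)$.
Therefore the leftmost arrow in~\eqref{zigzag} has an absolutely acyclic
cone. By~(B), the zigzag defines a natural morphism
$$
 \theta\colon\Phi_R(K\ot_SF)=D\ot_RG\rarrow K\ot_SU\ot_SF=K\ot_S\Phi(F)
$$
in $\Dabs(\sA_R)$, and hence in $\Dco(\sA_R)$.

The pairing $P\ot_RP^\dagger\to D'$ induces a natural map
$a'_Y\colon T_P(Y)\to E_{P^\dagger}(D'\ot_RY)$. Lemma~\ref{ab} for $D$
shows that $a'_G$ is a quasi-isomorphism. By the naturality of $a'$ and
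the definition of $\beta$, the composition
$$
 T_P(G)\overset{a'_G}\rarrow E_{P^\dagger}(D'\ot_RG)
 \rarrow E_{P^\dagger}(K\ot_SU\ot_SF)
$$
is equal to
$$
 T_P(G)\rarrow T_P(K\ot_SF)=T_Q(F)\overset{a_F}\rarrow E_{Q'}(U\ot_SF).
$$
The last two arrows are quasi-isomorphisms by Lemmas~\ref{functors}(a)
and~\ref{ab}. So $E_{P^\dagger}(\theta)$ is invertible. Every member of
$\sP_R$ can serve as $P^\dagger$, and thus $\theta$ is an isomorphism in
$\Dco(\sA_R)$ by Proposition~\ref{tests}(a).
\end{proof}

\begin{exs}
(1) Let $k$ be a field, $R=k[x]$, $I=0$, $S=k[x,y_1,y_2,\dotsc]$, and
$J=(x)$. The ring $S$ is flat over $R$ but not Noetherian. The morphism
of pairs is not quotflat, as no nonzero quotient of $S/J^n$ is flat
over~$R$. Theorem~\ref{main} applies.

(2) If $R$ is a regular Noetherian ring of finite Krull dimension, then
Theorem~\ref{main} applies to every $R$-algebra $S$ with a weakly
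proregular ideal $J\supset IS$.
\end{exs}

\section{Necessity of Finite Flat Dimension}

\begin{thm}\label{converse}
Under the standing assumptions, a triangulated equivalence $\Phi$ making
the square~\eqref{square} commutative exists if and only if $f$ has
finite flat dimension along~$J$.
\end{thm}

\begin{proof}
In view of Theorem~\ref{main}, assume that $\Phi$ exists. For
$P\in\sP_R$, put
\begin{align*}
 t_P(Y)&=H^0T_{K\ot_RP}(Y)=H^0T_P(K\ot_SY),\\
 e_P(X)&=H^0E_{K^*\ot_RP}(X)=H^0E_P(K\ot_SX).
\end{align*}
These functors are defined on the semiderived categories, by
Corollary~\ref{semitests}. The square and Corollary~\ref{base} give
$t_P\simeq e_{P^\dagger}\circ\Phi$.

Recall that if an object corepresents a functor vanishing on a thick
subcategory, then it also corepresents the induced functor on the Verdier
quotient. So $t_P$ is corepresented by $\Delta_J((K\ot_RP)^*)$. It
follows that all the functors $e_P$ are corepresentable, and therefore
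preserve products.

\emph{Step 1: each complex $K^*\ot_RP$ has bounded cohomology.} Let $H$
be an injective cogenerator of $\sA_S$, and put
$X=\bigoplus_{n\in\Z}H[n]=\prod_{n\in\Z}H[n]$. The complexes $H[n]$ and
$X$ are right orthogonal to all acyclic complexes in $\sK(\sA_S)$. So $X$
is also the product of the $H[n]$ in $\Dsico(\sA_S)$. Since $e_P$
commutes with direct sums of complexes, the map
$\bigoplus_ne_P(H[n])\to\prod_ne_P(H[n])$ is bijective. Thus almost all
the groups $e_P(H[n])$ vanish. By~(C), they are equal to
$\Hom_S(H^{-n}(K^*\ot_RP),H)$, and the claim follows.

\emph{Step 2: the bound is uniform.} Let $L\in\sP_R$ be the Koszul
complex of a sequence generating~$I$. By Step~1 and~(B), there is a
quasi-isomorphism $K^*\ot_RL^\dagger\to N$ with $N$ a finite complex
in~$\sA_S$. By Lemma~\ref{functors}, the objects
$Y=\Delta_J((K\ot_RL)^*)$ and $N$ corepresent $t_L$ and $e_{L^\dagger}$.
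Hence $\Phi(Y)\simeq N$.

Let $P$ be a resolution of a coherent module~$M$. Using~(E), we compute
$$
 H^i\bigl((K\ot_RL)^*\ot_SK\ot_RP\bigr)\simeq t_P(Y[i])
 \simeq e_{P^\dagger}(N[i])=\Ext^i_R(P^\dagger,\,K\ot_SN).
$$
The cohomology of $P^\dagger\simeq\RHom_R(M,D)$ lies in degrees $\le c$,
with $c$ as in the proof of Lemma~\ref{duality}. So these groups vanish
for $i$ below a bound independent of~$M$. Up to a shift, $(K\ot_RL)^*$ is
the dual Koszul complex of a sequence in~$J$. By Lemma~\ref{koszul}(a),
there is $n$ such that $\Tor^R_{>n}(K,M)=0$ for all coherent~$M$.

Passing to direct limits, we get the same for all $M\in\sA_R$. Finally,
$K$ has $I$-torsion cohomology, so
$K\Lot_RV\simeq K\Lot_R(K^R_\infty\ot_RV)$ for any $R$-module~$V$. The
finite complex $K^R_\infty\ot_RV$ has torsion cohomology in nonnegative
degrees. Thus $\Tor^R_{>n}(K,V)=0$.
\end{proof}

The reference to the square cannot be omitted. For $R=k[x]/(x^2)$, $S=k$
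and $I=J=0$, the flat dimension is infinite, but both semiderived
categories are equal to $\sD(k)$.

\section{A Pair of Inequivalent Semiderived Categories}

Fix a prime~$p$. Put $R=\Z_p[x]/(x^2)$, \,$S=\Z_p[y]/(y^2)$,
\,$f(x)=py$, and $I=J=0$. The ring $R$ is Gorenstein, so the standing
assumptions hold with $D=R$.

\begin{thm}\label{counterex}
In this example, the triangulated categories $\sT'=\Dsico(\sA_S)$ and
$\sT''=\Dsictr(\sB_S)$ are not equivalent.
\end{thm}

\begin{proof}
Let $\sT$ be a triangulated category with coproducts. Call an object
\emph{divisible} if $p$ acts on it invertibly. Call an object $Y$
\emph{small} if it is right orthogonal to the divisible objects and the
group $\bigoplus_n\Hom(C,Y[n])$ is finite for every compact object $C$
killed by a power of~$p$. Consider the property
\begin{enumerate}
\item[$(*)$] for every small $Y$, the functor $\Hom(Y,-)$ preserves
coproducts of divisible objects.
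\end{enumerate}
The category $\sT'$ has termwise coproducts, and $\sT''$ has termwise
products. If the two are equivalent, then $\sT''$ has coproducts too.
Assuming this, we show that $(*)$ holds in $\sT'$ and fails in~$\sT''$.

In both categories, morphisms from homotopy projective complexes and into
homotopy injective ones are the same as in $\sD(S)$. So the functors to
$\sD(S)$ have right adjoints and preserve coproducts, and
$C_0=\cone(p\colon S\to S)$ is compact.

\emph{Acyclic complexes are divisible in both categories.} Let $X$ be
acyclic. Choose a surjection $P\to X$ from a complex of projective
$S$-modules, with kernel $Z$. Replacing $X$ by $\cone(Z\to P)$, we may
assume that $X$ has no $p$-torsion. Then the map
$\cone(p\colon X\to X)\to X/pX$ has an absolutely acyclic cone. The
complex $X/pX$ is acyclic and killed by $p$ and~$x$, so it is
contractible over~$R$.

\emph{The category $\sT'$ satisfies $(*)$.} Let $Y$ be small. It is right
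orthogonal to the shifts of a projective resolution of $S[p^{-1}]$, so
the modules $H^i(Y)$ are $p$-contramodules. Testing with $C_0$ shows that
$\bigoplus_iH^i(Y)/pH^i(Y)$ is finite. By Nakayama's lemma for
contramodules, $Y$ is isomorphic in $\sD(S)$ to a finite complex $Y_0$ of
finitely generated modules.

A bounded below injective coresolution $H$ of $Y_0$ is isomorphic to
$Y_0$ in $\sT'$, and there is a triangle $A\to Y\to H\to A[1]$ with $A$
acyclic. The map $A\to Y$ vanishes, since $A$ is divisible. So $A[1]$ is
a direct summand of $H$. But $\Hom(A[1],H)=0$, whence $A=0$ and
$Y\simeq Y_0$.

A divisible object $Z$ is isomorphic to $Z[p^{-1}]$, by the telescope
sequence. By~(A), it is thus isomorphic to a complex $H'$ of injective
modules over the Noetherian ring $S[p^{-1}]=R[p^{-1}]$. Such complexes
are closed under direct sums. They consist of injective $R$-modules and
satisfy $\Hom_S(-,H')=\Hom_R(-,H')$, so they are right orthogonal to the
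semicoacyclic complexes. Therefore
$\Hom_{\sT'}(Y_0,H')=H^0\Hom_S(Y_0,H')$, which commutes with direct sums
in~$H'$.

\emph{The category $\sT''$ does not satisfy $(*)$.} Take $Y=S/yS=\Z_p$.
The exact sequence
$0\to\Z_p\to\prod_n\Z/p^n\to\prod_n\Z/p^n\to0$ shows that $Y$ is right
orthogonal to the divisible objects.

If $Z$ is right orthogonal to all the shifts of $C_0$, then
$\cone(p\colon Z\to Z)$ is acyclic. This cone is divisible and killed by
$p^2$, so it is zero, and $Z$ is divisible. A compact object $C$ killed
by a power of $p$ is left orthogonal to all such~$Z$. Hence $C$ lies in
the localizing subcategory generated by $C_0$, and by compactness in the
thick subcategory generated by $C_0$ \cite[Lemmas~1.7 and~2.2]{N92}. It
follows that $Y$ is small.

In $\sT''$, the object $Y$ is isomorphic to its projective resolution, so
$\Hom_{\sT''}(Y,-)=\Hom_{\sD(S)}(Y,-)$. Consider the divisible objects
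$\Q_p[n]$, \,$n\ge0$, with $y$ acting by zero. Their coproduct in
$\sD(S)$ coincides with their product, and $\Ext^n_S(Y,\Q_p)=\Q_p$ for
all $n\ge0$. So $\Hom(Y,-)$ does not preserve this coproduct.
\end{proof}

\section{Positselski Semiderived Categories}\label{pos-secn}

The \emph{Positselski-coacyclic} complexes in $\sA_R$ form the smallest
triangulated subcategory of $\sK(\sA_R)$ that contains the absolutely
acyclic complexes and is closed under direct sums. The
\emph{Positselski-contraacyclic} complexes in $\sB_R$ are defined dually.
They are co- or contraacyclic in Becker's sense \cite[Section~2]{Ppt}.
Using them in the definition of the semiderived categories gives
$\sD^{\mathsf{sico}}_{(R,I)}(\sA_S)$ and
$\sD^{\mathsf{sictr}}_{(R,I)}(\sB_S)$. Put $\lambda=\max(|R|,\aleph_0)$.

\begin{thm}\label{pos}
Under the standing assumptions, let $f$ have finite flat dimension
along~$J$. Assume one of the following:
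\begin{enumerate}
\item the fp-injective objects of $\sA_R$ have finite injective
dimensions;
\item Vop\v enka's principle holds, no cardinal $\le\lambda$ is weakly
inaccessible, and Jensen's principle $\square_\mu$ holds for all singular
$\mu\le\lambda$.
\end{enumerate}
Then the derived functors of $U\ot_S-$ and $\Hom_S(U,-)$ are mutually
inverse equivalences
$\sD^{\mathsf{sictr}}_{(R,I)}(\sB_S)\simeq
\sD^{\mathsf{sico}}_{(R,I)}(\sA_S)$.
\end{thm}

By Theorem~\ref{main}, it suffices to show that the Becker and
Positselski classes coincide in $\sA_R$ and in~$\sB_R$. In case~(1) this
is \cite[Propositions~11.2(c) and~11.3(c)]{Ppt}, provided that the
contraflat objects of $\sB_R$ have finite projective dimensions. (An
object $F$ is contraflat if $-\ot_RF$ is exact on~$\sA_R$.) The next
lemma, an adic form of a standard argument
(cf.~\cite[Section~4]{Pfp}), supplies this. Case~(2) follows from
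Lemmas~\ref{squares} and~\ref{vop}.

\begin{lem}
Under~\textup{(1)}, the contraflat objects of $\sB_R$ have finite
projective dimensions.
\end{lem}

\begin{proof}
The injective dimensions in~(1) are uniformly bounded, since
fp-injectivity is preserved by direct sums. Choose $D$ to be a finite
complex of fp-injectives, and let $F$, $G$ be contraflat. By
\cite[Corollary~3.8 and Lemmas~4.2(b) and~10.2(a)]{Ppt}, the complex
$D\ot_RG$ consists of fp-injectives, computes $D\Lot_RG$, and satisfies
$G\simeq\RHom_R(D,D\ot_RG)$. So by~(B), the group
$\Ext^i_{\sB_R}(F,G)=\Ext_R^i(D\ot_RF,D\ot_RG)$ vanishes for $i>n$, with
$n$ independent of $F$ and~$G$. The syzygies $\Omega^jF$ in $\sB_R$ are
contraflat \cite[Lemma~3.7(a)]{Ppt}. Thus
$\Ext^1_{\sB_R}(\Omega^nF,\Omega^{n+1}F)=0$, and $\Omega^nF$ is
projective.
\end{proof}

\begin{lem}\label{squares}
Assume that no cardinal $\le\lambda$ is weakly inaccessible and that
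$\square_\mu$ holds for all singular $\mu\le\lambda$. Then every
Becker-coacyclic complex in $\sA_R$ is Positselski-coacyclic.
\end{lem}

\begin{proof}
The class $\sL$ of Positselski-coacyclic complexes has the
two-out-of-three property for short exact sequences. Call a regular
cardinal $\kappa$ \emph{good} if $\sL$ is closed under the unions of
continuous increasing chains indexed by~$\kappa$. The telescope sequence
shows that $\aleph_0$ is good.

Suppose that all regular cardinals $\le\mu$ are good. Then $\sL$ is
closed under transfinite extensions of length $\le\mu$. It is also closed
under the direct limits of arbitrary chains $(Y_\nu)_{\nu<\delta}$ with
$\delta\le\mu$, by induction on~$\delta$. Indeed, for limit $\delta$, the
kernel of $\bigoplus_{\nu<\delta}Y_\nu\to\varinjlim_{\nu<\delta}Y_\nu$ is
the continuous union of the analogous kernels for smaller ordinals.

Assume moreover that $\mu\le\lambda$; we show that $\mu^+$ is good.
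Todorcevic constructs a map $\rho\colon[\mu^+]^2\to\mu$ such that each
set $\{\xi<\alpha\mid\rho(\xi,\alpha)\le\nu\}$, \,$\nu<\mu$, has
cardinality $<\mu$, and
$$
 \rho(\xi,\zeta)\le\max(\rho(\xi,\eta),\rho(\eta,\zeta)),\qquad
 \rho(\xi,\eta)\le\max(\rho(\xi,\zeta),\rho(\eta,\zeta))
$$
for $\xi<\eta<\zeta$. This works in ZFC for regular $\mu$
\cite[Section~9.1]{Tod}, and under $\square_\mu$ in general
\cite[Section~7.3]{Tod}. Write $\xi<_\nu\alpha$ if $\xi<\alpha$ and
$\rho(\xi,\alpha)\le\nu$. Each $<_\nu$ is a tree order of height
$\le\mu$, and the usual order on $\mu^+$ is their increasing union.

Given a continuous increasing chain $(X_\alpha)_{\alpha<\mu^+}$ in $\sL$,
let $Y_\nu$ be its colimit over the tree~$<_\nu$. The levels of the tree
give a continuous filtration of $Y_\nu$ of length $\le\mu$. Its
successive quotients are direct sums of the complexes
$X_\alpha/\bigcup_{\xi<_\nu\alpha}X_\xi$, which belong to $\sL$ by
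continuity of the chain. So $Y_\nu\in\sL$, and
$\bigcup_\alpha X_\alpha=\varinjlim_{\nu<\mu}Y_\nu\in\sL$. By induction,
all regular cardinals $\le\lambda^+$ are good.

Now let $X_0$ be Becker-coacyclic. Given $X_\alpha$, embed it into a
complex of injectives $H$ and put
$X_{\alpha+1}=\cone(H\to H/X_\alpha)[-1]$. The map
$X_\alpha\to X_{\alpha+1}$ has an absolutely acyclic cone and factorizes
termwise through~$H$. Take direct limits at the limit steps. By the
above, the cone of $X_0\to X_{\lambda^+}$ belongs to~$\sL$. The
submodules of $R/I^n$ have cardinality $\le\lambda$, so $X_{\lambda^+}$
is a complex of injectives by Baer's criterion. Being Becker-coacyclic,
it is contractible. Thus $X_0\in\sL$.
\end{proof}

The next proof uses Vop\v enka's principle in the manner of~\cite{CGR},
together with a variant of the finite domination trick~\cite{Ran}.

\begin{lem}\label{vop}
Under Vop\v enka's principle, every Becker-contraacyclic complex in
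$\sB_R$ is Positselski-contraacyclic.
\end{lem}

\begin{proof}
The class $\sL$ of Positselski-contraacyclic complexes is closed under
products and direct summands in the locally presentable category of
complexes in~$\sB_R$. Under Vop\v enka's principle such a class is
preenveloping \cite[Theorem~6.26]{AR}. A preenveloping thick subcategory
of an idempotent-complete triangulated category is reflective, by the
dual of \cite[Proposition~1.4]{N10}. So every complex $X$ fits into a
triangle $Y\to X\to L$ in $\sK(\sB_R)$ with $L\in\sL$ and $Y$ left
orthogonal to~$\sL$. If $X$ is Becker-contraacyclic, then so is~$Y$. It
suffices to show that $Y$ is homotopy equivalent to a complex of
projectives, for then $Y$ is contractible.

Choose a surjection $P\to Y$ from a complex of projectives, with
kernel~$Z$. The morphism $\cone(Z\to P)\to Y$ has its cone in $\sL$, so
it has a homotopy section. We obtain an endomorphism $g$ of $Y$ that is
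homotopic to the identity and factorizes termwise through~$P$. Let $Y'$
and $P'$ be the coproducts of countably many copies of $Y$ and $P$, and
let $\sigma$ be the shift of the summands of~$Y'$. Then $Y$ is homotopy
equivalent to $\cone(1-g\sigma)$. Moreover, $g\sigma=vu$ for some maps of
graded objects $u\colon Y'\to P'$ and $v\colon P'\to Y'$.

Add the contractible complex $\cone(\mathrm{id}_{P'})$. The graded
endomorphisms $(1-vu)\oplus1$ and $1\oplus(1-uv)$ of $Y'\oplus P'$ differ
by elementary row and column operations. So the resulting complex has a
graded decomposition $Y'[1]\oplus P'[1]\oplus Y'\oplus P'$ in which the
component of the differential from $Y'[1]$ to $Y'$ is invertible. The
subcomplex generated by $Y'[1]$ is then contractible and termwise split.
The quotient is a complex of projectives, with underlying graded object
$P'[1]\oplus P'$.
\end{proof}

\end{document}
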